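# Action-angle coordinates in genus zero for all angles and all Euler classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider representations of the fundamental group of a punctured sphere into $\mathrm{PSL}(2,\mathbb R)$ with prescribed elliptic peripheral classes. Maret constructed action-angle coordinates on the compact components found by Deroin and Tholozan. We construct explicit real analytic action-angle coordinates on every component, for all angles, from the spectral gaps of a polynomial loop of isometries. They identify each component of nonzero volume, equipped with the Goldman form, with an indefinite complex projective space. The construction also works when two of the peripheral classes are hyperbolic or parabolic. With three non-elliptic classes, such coordinates need not exist.

## 1. Introduction

A relative character variety parametrizes representations of a surface group whose monodromy around each puncture lies in a given conjugacy class. Its smooth part carries Goldman's symplectic form $\omega_{\mathcal G}$. Global descriptions of this form are rare. The classical one is Wolpert's formula in Fenchel–Nielsen coordinates on Teichmüller space [Wol83].

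Let $\Sigma_n$ be a sphere with $n\ge3$ punctures and let $G=\mathrm{PSL}(2,\mathbb R)$. Prescribe peripheral rotations of angles $\alpha=(\alpha_1,\dots,\alpha_n)\in(0,2\pi)^n$. The relative Euler class $k\in\{1,\dots,n-1\}$ splits the relative character variety into pieces $\mathrm{Rep}_{\alpha,k}$. On each of them the volume of a representation is $-\lambda$, where
$$\lambda=\alpha_1+\dots+\alpha_n-2\pi k .$$

For $k=n-1$ and $\lambda>0$, Deroin and Tholozan [DT19] proved that $\mathrm{Rep}_{\alpha,k}$ is symplectomorphic to $\mathbb{CP}^{n-3}$. Maret [Mar21] made this explicit with action-angle coordinates read off a chain of triangles. For the other pieces, the topology was found by Benedetto and Goldman when $n=4$ [BG99] and by Mondello when $\lambda\neq0$ [Mon16]. To our knowledge, their symplectic type was not known in general. The constructions of Wolpert and Maret need pants curves that stay hyperbolic, respectively elliptic, on a whole component. When the type varies, complex length-twist coordinates [NRS11] give only charts.

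We remove both the condition on the angles and the condition on the Euler class.

### 1.1. The results

Put $m=n-2$ and fix positive numbers $t_2,\dots,t_{n-1}$, for instance all equal to $1$. Lift the peripheral rotations of a representation to $g_1,\dots,g_n\in \mathrm{SL}(2,\mathbb R)$ as in Section 2, and set
$$M(u)=g_1\,(t_2+ug_2)\cdots(t_{n-1}+ug_{n-1}). \tag{1.1}$$
For $u\in\mathbb{RP}^1$, this matrix acts as an isometry of the upper half-plane $\mathbb H$. We will see that it is elliptic except on $m$ disjoint closed arcs $G_1,\dots,G_m$. These are the *gaps*, and they may degenerate to points. The first $k-1$ lie in $\{u>0\}$ and the others in $\{u<0\}$. If $\ell(u)$ is the translation length of $M(u)$, define
$$a_j=\frac1\pi\int_{G_j}\ell(u)\,\frac{du}{u}. \tag{1.2}$$

Let $P=\frac12\operatorname{tr}M$ and $D=\det M$. The curve $y^2=P^2-D$ has one real oval $O_j$ above each gap. There is exactly one $u_j\in G_j$ for which $M(u_j)$ fixes $\infty\in\partial\mathbb H$. This isometry has the form $z\mapsto e^{\ell_j}z+\mathrm{const}$, and it determines the point $p_j=(u_j,P(u_j)\tanh(\ell_j/2))$ of $O_j$.

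Suppose that no gap is degenerate. Let $\varpi_2,\dots,\varpi_m$ be the holomorphic differentials with $\oint_{O_j}\varpi_l=2\pi\delta_{jl}$ for $j,l\ge2$. Let $e_j\in O_j$ lie over the left end of $G_j$, and define
$$\sigma_l=\sum_{j=1}^m\int_{e_j}^{p_j}\varpi_l\in\mathbb R/2\pi\mathbb Z. \tag{1.3}$$

**Theorem A.** *For every $\alpha\in(0,2\pi)^n$ and every $k\in\{1,\dots,n-1\}$, the functions $a_2,\dots,a_m,\sigma_2,\dots,\sigma_m$ are action-angle coordinates on $\mathrm{Rep}_{\alpha,k}$. The set where no $a_j$ vanishes is dense in the smooth locus, and $(a,\sigma)$ maps it diffeomorphically onto*
$$\Big\{a\in\mathbb R^m:\ a_1,\dots,a_{k-1}>0,\ \ a_k,\dots,a_m<0,\ \ \textstyle\sum a_j=\lambda\Big\}\times(\mathbb R/2\pi\mathbb Z)^{n-3}.$$

This follows from a global statement. Let $\varepsilon_j=1$ for $j<k$ and $\varepsilon_j=-1$ for $j\ge k$. Consider the symplectic quotient
$$Z_{k,\lambda}=\Big\{z\in\mathbb C^m:\ \textstyle\sum\varepsilon_j|z_j|^2=\lambda\Big\}\Big/\,\mathrm U(1)$$
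of $\big(\mathbb C^m,\frac i2\sum\varepsilon_j\,dz_j\wedge d\bar z_j\big)$ by scalar multiplication. For $\lambda\neq0$ it is an indefinite complex projective space: the set of positive, or of negative, lines for a Hermitian form of signature $(k-1,n-k-1)$.

**Theorem B** (see Theorem 4.3). *For every $\alpha$ and $k$, the formula*
$$\mathfrak C=\Big[\sqrt{|a_1|}:\sqrt{|a_2|}\,e^{i\sigma_2}:\dots:\sqrt{|a_m|}\,e^{i\sigma_m}\Big]$$
*defines a homeomorphism $\mathrm{Rep}_{\alpha,k}\to Z_{k,\lambda}$. If $\lambda\ne0$, it is a real analytic symplectomorphism. If $\lambda=0$, the same holds away from the class of the representations that fix a point of $\mathbb H$, which is sent to $z=0$.*

In particular, for given $n$ and $k$, the symplectic type depends on the angles only through their sum. We also obtain two formulae of Wolpert type.

**Theorem C** (see Proposition 4.4). *Wherever the functions involved are defined,*
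$$\omega_{\mathcal G}=\frac12\sum_{l=2}^m da_l\wedge d\sigma_l=\frac12\sum_{j=1}^m d\ell_j\wedge d\log|u_j| .$$
*The last expression is understood on the space of representations.*

Maret's coordinates are a limiting case. On a Deroin–Tholozan component, as the ratios $t_j/t_{j+1}$ tend to $0$, the $a_j$ converge to the doubled areas of his triangles. The $\sigma_l$ converge to his angles up to a change of origin in each torus (Proposition A.1).

Finally, we determine how many non-elliptic classes can be allowed.

**Theorem D** (see Theorem 4.3 and Proposition B.1). *Prescribe $n$ nontrivial conjugacy classes, of which one or two are not elliptic. Then the same coordinates give a real analytic symplectomorphism from every connected component of the relative character variety onto a symplectic toric manifold with convex moment image. For one hyperbolic and $n-1$ elliptic classes, this manifold is the standard $\mathbb R^{2n-6}$. For two hyperbolic classes, it is $\mathbb R^{2n-6}$ or $\mathbb R^{2n-8}\times T^*S^1$.*

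*With three non-elliptic classes, the conclusion fails already for $n=4$.*

When three or more classes are non-elliptic, we do not determine which individual components are toric.

The method is adapted from the spectral theory of periodic operators.

- Gaps and divisors on real ovals appear for Jacobi matrices in [vM76].
- Canonical variables like $(u_j,\ell_j)$ and gap integrals like (1.2) are due to Flaschka and McLaughlin [FM76]; see also [Skl95].
- Our treatment of degenerate gaps follows the construction of Birkhoff coordinates for KdV and for the Toda lattice [KP03, HK08].
- Lemma 3.1 is a factorization of Potapov type [Pot55], and Proposition 3.7 is analogous to the Thouless formula.

Related work includes Schrader's complex action-angle variables for XXZ chains [Sch14] and the degeneration of Gaudin systems to bending flows [CFR10]. Our contribution is to find this structure in the Goldman form through the loop (1.1), and to derive the global statements. All the spectral facts we need are proved below.

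### 1.2. Organization of the paper

Section 2 sets conventions. Section 3 describes representations by spectral data and reads the Euler class and the volume from the gaps. Section 4 defines the coordinates, states the general theorem and computes the Goldman form. Section 5 proves the general theorem. The appendix contains the comparison with chains of triangles and the counterexample in Theorem D.

## 2. Preliminaries

### 2.1. The relative Euler class

For $q\in\mathbb H$, let $J_q\in\mathfrak{sl}(2,\mathbb R)$ be such that $J_q^2=-1$ and $\exp(\vartheta J_q/2)$ is the anticlockwise rotation by $\vartheta$ about $q$. Let $\operatorname{rot}\colon\widetilde G\to\mathbb R$ be the translation number on the universal cover, normalized by $\operatorname{rot}(\exp(\vartheta J_q/2))=\vartheta$. It is continuous, and it lies in $2\pi\mathbb Z$ exactly on the non-elliptic elements. Central elements count as non-elliptic.

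Write $\pi_1(\Sigma_n)=\langle c_1,\dots,c_n\mid c_1\cdots c_n=1\rangle$. Fix nontrivial conjugacy classes $\mathcal C_1,\dots,\mathcal C_n$ in $G$, with $\mathcal C_2,\dots,\mathcal C_{n-1}$ elliptic. After relabelling the punctures, this covers every choice with at most two non-elliptic classes. Let $\alpha_j\in(0,2\pi)$ be the angle of $\mathcal C_j$ if this class is elliptic, and let $\alpha_j=0$ otherwise.

Given a representation $\phi$ with $\phi(c_j)\in\mathcal C_j$, let $\tilde g_j\in\widetilde G$ be the lift of $\phi(c_j)$ with $\operatorname{rot}\tilde g_j=\alpha_j$. Let $g_j$ be its image in $\mathrm{SL}(2,\mathbb R)$, and put $h_j=g_1\cdots g_j$ and $h_0=1$. Define $k\in\mathbb Z$ and $\lambda$ by
$$\operatorname{rot}(\tilde g_1\cdots\tilde g_n)=2\pi k,\qquad \lambda=\textstyle\sum\alpha_j-2\pi k .$$
Both are locally constant, and $h_n=(-1)^k$. When all classes are elliptic, $k$ is the relative Euler class and $-\lambda$ is the volume [BIW10, DT19].

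**Convention 2.1.** In the *elliptic case*, where all classes are elliptic, $X$ denotes $\mathrm{Rep}_{\alpha,k}$. We do not assume that it is connected or nonempty. Otherwise, $X$ denotes a connected component of the relative character variety. The set $X^*\subset X$ consists of the classes of representations that fix no point of $\mathbb H$, and $H^*$ is its preimage in the space of representations.

The conjugation action is proper, because the fixed point of $g_2$ defines an equivariant map to $\mathbb H$. Elements of $H^*$ have trivial centralizer. Hence $H^*$ and $X^*$ are analytic manifolds of dimensions $2m+1$ and $2m-2$. Outside the elliptic case, $X^*=X$.

### 2.2. The Goldman form

A tangent vector $\delta$ to $H^*$ satisfies $\delta g_j=[X_j,g_j]$ for some matrices $X_j$. The Goldman form associated with the trace pairing is
$$\omega_{\mathcal G}(\delta,\delta')=\sum_{j=1}^n\operatorname{tr}\Big(\big(h_{j-1}^{-1}\,\delta h_{j-1}+X_j\big)\,\delta'g_j\,g_j^{-1}\Big). \tag{2.1}$$
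This is the cup product in parabolic cohomology, evaluated on the fundamental class. It does not depend on the choice of the $X_j$, and it descends to a symplectic form on $X^*$ [Gol84, GHJW97]. The normalization agrees with [Mar21].

## 3. A spectral model

We view a polynomial $F$ of degree at most $d$ as a binary form. Thus $F(\infty)$ is the coefficient of $u^d$, and for $u=\tan s$ we write $F[s]=\cos^d(s)F(\tan s)$. We take $d=m$ for $M$, its entries and its trace, and $d=2m$ for its determinant.

### 3.1. Positive loops

Put $L_j(u)=t_j+ug_j$ for $2\le j\le n-1$. In the disc model centred at the fixed point $q_j$ of $g_j$, the matrix $L_j(u)$ acts as multiplication by
$$b_j(u)=\frac{t_j+ue^{i\alpha_j/2}}{t_j+ue^{-i\alpha_j/2}}. \tag{3.1}$$
The function $b_j$ maps $\mathbb H$ conformally onto the unit disc. Its argument increases from $0$ to $\alpha_j$ along $[0,\infty]$. The determinant of (1.1) is
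$$D(u)=\prod_{j=2}^{n-1}\big(t_j^2+2t_ju\cos(\alpha_j/2)+u^2\big).$$
It does not depend on $\phi$, and it is positive on $\mathbb{RP}^1$.

A *positive loop* is a real $2\times2$ matrix polynomial $M$ of degree at most $m$ such that $\det M=D$ and the circle map $u\mapsto M(u)\cdot\infty$ has degree $m$.

**Lemma 3.1.** *Formula (1.1) defines a homeomorphism from the space $\mathrm{SL}(2,\mathbb R)\times\mathbb H^m$ of tuples $(g_1,q_2,\dots,q_{n-1})$ onto the space of positive loops.*

*Proof.* Each $L_j$ makes one positive turn in $G$, so (1.1) is a positive loop.

Conversely, let $M$ be a positive loop. The real rational function $F=M_{11}/M_{21}$ has algebraic degree at most $m$ and has degree $m$ on the circle. So $M_{11}$ and $M_{21}$ have no common zero, and every point of $\mathbb{RP}^1$ has $m$ simple preimages, all real. It follows that $F$ is an orientation-preserving covering of the circle and that $F(\mathbb H)\subset\mathbb H$.

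Let $w\in\mathbb H$ be the zero of $b_2$. Then $M(w)$ has rank one, and its image is the line $F(w)\in\mathbb H$. For $L=t_2+u\exp(\alpha_2J_q/2)$, the image of $L(w)$ is the line $q$, by (3.1). This line is also the kernel of $\operatorname{adj}L(w)$. Hence $L^{-1}M=\operatorname{adj}(L)M/\det L$ is a polynomial if and only if $q=F(w)$. In that case it is a positive loop of degree $m-1$, with determinant $D/\det L$.

By induction, $M$ is uniquely a product of $m$ such factors and a constant matrix $g_1$, all depending continuously on $M$. Conjugating the factors by $g_1$ moves $g_1$ to the left. ∎

### 3.2. Gaps and ovals

For a real polynomial $P$ of degree at most $m$, set $\Delta(s)=P[s]/\sqrt{D[s]}$. Then $\Delta(s+\pi)=(-1)^m\Delta(s)$. Call $P$ *admissible* if there are $s_1<\dots<s_m<s_1+\pi$ at which $|\Delta|\ge1$ and the signs of $\Delta$ alternate. The components of $\{|\Delta|\geq1\}$ are then the *gaps*, and those of $\{|\Delta|<1\}$ are the *bands*.

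**Lemma 3.2.** *Admissible polynomials form a closed set. Modulo $\pi$, an admissible $P$ has $m$ gaps, on which the signs of $\Delta$ alternate. Each gap is either* degenerate, *that is, a double zero of $P^2-D$, or an interval bounded by two simple zeros. The form $P^2-D$ has no other zeros in $\mathbb{CP}^1$. The zeros of $P$ are real, with one in each band.*

*Proof.* Along a convergent sequence of admissible polynomials, consecutive points $s_j$ cannot collide, by equicontinuity. This proves closedness.

Put $s_{m+1}=s_1+\pi$. Each $[s_j,s_{j+1}]$ contains a band across which $\Delta$ goes from $\pm1$ to $\mp1$. The $2m$ endpoints of these bands are zeros of $P^2-D$, and an endpoint shared by two bands is a multiple zero. Since $P^2-D$ is a nonzero form of degree $2m$, this accounts for all its zeros and their multiplicities. The $m$ bands likewise account for all zeros of $P$. ∎

Write a gap as $G_j=[\bar s_j-r_j,\bar s_j+r_j]$. Near it,
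$$P[s]^2-D[s]=\big(r_j^2-(s-\bar s_j)^2\big)\,w_j(s)^2,$$
where $w_j$ does not vanish and has the sign of $P[s]$. By Weierstrass preparation, $\bar s_j$, $r_j^2$ and $w_j$ extend analytically to all nearby polynomials. A nearby polynomial is admissible exactly when $r_j^2\ge0$ for all $j$.

The *oval* $O_j=\{(s,y):s\in G_j,\ y^2=P[s]^2-D[s]\}$ is parametrized and oriented by
$$s=\bar s_j-r_j\cos\varphi,\qquad y=r_j\,w_j(s)\sin\varphi . \tag{3.2}$$
In the coordinate $u$, we rescale $y$ in the same way as $P$. On $O_j$ put $\kappa=\operatorname{artanh}(y/P)$, so that $\cosh\kappa=|\Delta|$ and $\ell=2|\kappa|$.

Write
$$M=\begin{pmatrix}P+A&B\\ C&P-A\end{pmatrix},$$
and let $\mathrm{Aff}\subset G$ be the stabilizer of $\infty$.

**Proposition 3.3.** *If $M$ is a positive loop, then $P$ is admissible and $C$ has exactly one zero $s_j$ in each gap. This zero is simple, and $p_j=(s_j,A[s_j])$ lies on $O_j$. The map*
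$$M\mapsto(P,p_1,\dots,p_m)$$
*identifies positive loops modulo $\mathrm{Aff}$ with admissible polynomials equipped with a point on each oval. It has a continuous section.*

*Proof.* The function $F=(P+A)/C$ is an $m$-fold covering of the circle. So $C$ has $m$ simple zeros, at which the signs of $P+A$ alternate. At these zeros $(P+A)(P-A)=D>0$. This gives the first two assertions.

Conversely, let $P$ and $p_j=(s_j,y_j)$ be given. Put $C[s]=\pm\prod\sin(s-s_j)$. Choose $A$ of degree at most $m$ with $A[s_j]=y_j$, and let $B=(P^2-D-A^2)/C$. Then $B$ is a form of degree $m$ and $\det M=D$. The numbers $P[s_j]+y_j$ alternate in sign, so $F$ has degree $\pm m$ on the circle. Exactly one sign of $C$ gives a positive loop.

The only remaining freedom is to multiply $C$ by a positive constant and to add a multiple of $C$ to $A$. This is the action of $\mathrm{Aff}$. Taking $A$ orthogonal to $C$ for a fixed inner product gives a continuous section. ∎

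**Lemma 3.4.** *Let $M$ be a positive loop.*

1. *The matrix $M[s]$ is scalar if and only if $\{s\}$ is a degenerate gap.*
2. *All gaps are degenerate if and only if $g_1,\dots,g_{n-1}$ fix a common point of $\mathbb H$.*

*Proof.* We have $P^2-D=A^2+BC$, which vanishes to second order wherever $M$ is scalar. Conversely, at a degenerate gap $A$ vanishes, $C$ has a simple zero and $P^2-D$ has a double zero. So $B$ vanishes there too.

If all gaps are degenerate, then $A$ and $B$ are multiples of $C$. Thus $M=P+CY$ for a constant matrix $Y$. Since $M$ is elliptic on the bands, $Y$ has eigenlines $q\in\mathbb H$ and $\bar q$. The factorization in the proof of Lemma 3.1 then produces only factors fixing $q$. Conversely, if there is a common fixed point, no $M[s]$ is hyperbolic. ∎

Let $\mathcal Q$ be the space of real polynomials of degree at most $m$ that vanish at $0$ and $\infty$. It has dimension $m-1$. Let $\mathcal B$ be the set of polynomials $P$ arising from $X$. Since
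$$M(0)=t_2\cdots t_{n-1}\,g_1,\qquad M(\infty)=(-1)^kg_n^{-1},$$
the set $\mathcal B$ lies in an affine space $\mathcal A$ directed by $\mathcal Q$.

**Lemma 3.5.** *Every positive loop with $P\in\mathcal B$ comes from $X$, and the fibres of $X\to\mathcal B$ are connected. The set $\mathcal B$ is open among the admissible elements of $\mathcal A$.*

*Proof.* For $P$ in or near $\mathcal B$, there is no degenerate gap at $u=0$ or $u=\infty$. So $M(0)$ and $M(\infty)$ are not scalar, by Lemma 3.4. Among non-scalar matrices of given trace in $\mathrm{SL}(2,\mathbb R)$, each conjugacy class is open and closed. Also, $X$ is open and closed in the relative character variety. By Proposition 3.3, the loops with a given $P$ form a connected set, and one of them can be chosen to depend continuously on $P$. The claims follow. ∎

### 3.3. The Euler class and the volume revisited

Let $M$ be the loop of a representation. Lift $s\mapsto M[s]/\sqrt{D[s]}$ to a path in $\widetilde G$ that takes the value $\tilde g_1$ at $s=0$. Let $\Theta(s)$ be its translation number. By (3.1),
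$$\Theta(0)=\alpha_1,\qquad\Theta(\pi/2)=2\pi k-\alpha_n,\qquad\Theta(s+\pi)=\Theta(s)+2\pi m. \tag{3.3}$$

**Lemma 3.6.** *The gaps are the sets $G_j=\Theta^{-1}(2\pi j)$, $j\in\mathbb Z$. In the elliptic case, $1\le k\le n-1$, the gaps $G_1,\dots,G_{k-1}$ lie in $\{u>0\}$, and $G_k,\dots,G_m$ lie in $\{u<0\}$.*

*Proof.* The function $\Theta$ is a constant multiple of $2\pi$ on each gap. It avoids $2\pi\mathbb Z$ on each band and changes by $\pm2\pi$ across it. Its total change across $m$ bands is $2\pi m$, so every change is $+2\pi$. Now use (3.3). ∎

We number the gaps in this way and define $a_1,\dots,a_m$ by (1.2). If $u=0$ or $u=\infty$ is interior to a gap, the integral is a principal value.

**Proposition 3.7.** *We have $a_1+\dots+a_m=\lambda$.*

*Proof.* For $u\in\mathbb H$, (3.1) shows that $M(u)$ maps $\overline{\mathbb H}$ into $\mathbb H$. It therefore has a fixed point in $\mathbb H$, with multiplier $b(u)$ of modulus less than $1$. This multiplier is the ratio of the eigenvalues:
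$$b=\frac{P-y}{P+y}=\frac{D}{(P+y)^2},$$
for a holomorphic branch $y$ of $\sqrt{P^2-D}$ on $\mathbb H$. Thus $b$ has the same zeros in $\mathbb H$ as $\prod b_j$, with multiplicities.

The function $b$ extends to a Hölder function on $\overline{\mathbb H}$, including $\infty$. On a band its boundary value is the multiplier at the centre of rotation, and on a gap it is $e^{-\ell}$. So $b=e^{i\Theta-\ell}$ on the whole boundary.

It follows that $f=\log(b/\prod b_j)$ is holomorphic on $\mathbb H$ and Hölder on $\overline{\mathbb H}$, with $\operatorname{Re}f=-\ell$ on the boundary. Cauchy's theorem gives
$$\mathrm{p.v.}\int_{\mathbb R}f\,\frac{du}u=i\pi\big(f(0)-f(\infty)\big).$$
Taking real parts and using (3.3),
$$\sum_j a_j=\operatorname{Im}f(0)-\operatorname{Im}f(\infty)=\alpha_1-(2\pi k-\alpha_n)+\sum_{j=2}^{n-1}\alpha_j=\lambda. \qquad ∎$$

## 4. Indefinite projective coordinates

### 4.1. Periods

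In this subsection, $P_0$ is an admissible polynomial with no degenerate gap at $u=0$ or $u=\infty$.

**Lemma 4.1.** *Let $f(P,s)$ be analytic near $\{P_0\}\times G_j$, and substitute $s=\bar s_j-r_j\cos\psi$. The mean $\bar f$ of $f$ over $\psi\in[0,2\pi]$ extends analytically to all $P$ near $P_0$. The integral $\int_0^\varphi(f-\bar f)\,d\psi$ is the restriction of an analytic function of $P$ and $\zeta=r_je^{i\varphi}$.*

*Proof.* This is clear if $r_j(P_0)>0$. Otherwise, expand $f=\sum_d f_d(P)(\bar s_j-s)^d$ and write
$$(r_j\cos\psi)^d=2^{-d}\sum_{\mu+\nu=d}\binom d\mu(r_je^{i\psi})^\mu(r_je^{-i\psi})^\nu .$$
The terms with $\mu=\nu$ give $\bar f$ as a power series in $r_j^2$. A term with $\mu\ne\nu$ integrates to $\zeta^\mu\bar\zeta^\nu/(i(\mu-\nu))$, and the contributions of the lower limit cancel in pairs. Since $2^{-d}\sum_\mu\binom d\mu=1$, both series converge near the origin. ∎

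For $Q\in\mathcal Q$, consider on $O_j$ the differential
$$\varpi_Q=\frac{Q}{y}\,\frac{du}u=\frac{2\,Q[s]}{w_j(s)\sin2s}\,d\varphi . \tag{4.1}$$
Here $Q[s]/\sin2s$ is a form of degree $m-2$. So the last expression is regular, and it defines $\varpi_Q$ on the $\varphi$-circle even when the gap is degenerate. When no gap is degenerate, the $\varpi_Q$ are the real holomorphic differentials of the curve $y^2=P^2-D$. By Lemma 4.1, the periods $\oint_{O_j}\varpi_Q$ are analytic in $P$ near $P_0$.

**Lemma 4.2.**

1. *If $G_j$ avoids $u=0$ and $u=\infty$, then $a_j=r_j^2\,\eta_j(P)$, where $\eta_j$ is analytic near $P_0$, does not vanish, and has the sign of $u$ on $G_j$. This extends $a_j$ to all $P$ near $P_0$.*
2. *For every $j$, the function $a_j$ is analytic near $P_0$ in $P_0+\mathcal Q$, and $\pi\,da_j(Q)=\oint_{O_j}\varpi_Q$.*
3. *For all $P$ near $P_0$, the map $Q\mapsto\big(\oint_{O_j}\varpi_Q\big)_j$ is an isomorphism from $\mathcal Q$ onto the space of vectors in $\mathbb R^m$ with sum zero.*

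*Proof.* (1) The ratio $\kappa/y$ is $1/P$ times a power series in $y^2/P^2=1-D/P^2$. It is analytic in $(P,s)$ near the gap and has the sign of $P$. By (3.2),
$$\pi a_j=\oint_{O_j}\kappa\,\frac{du}{u}=r_j^2\int_0^{2\pi}\frac\kappa y\,\frac{2w_j(s)}{\sin2s}\,\sin^2\varphi\,d\varphi .$$
The last integral has the sign of $\sin 2s$. It is even in $r_j$, hence analytic in $P$.

(2) At fixed $s$, the variation of $\kappa$ in the direction $Q$ is $Q/y$. Suppose that $G_j$ is non-degenerate. The function $\kappa$ vanishes at its ends, and (4.1) is absolutely integrable, locally uniformly in $P$. By Fubini's theorem, the increment of $\pi a_j$ along a short segment directed by $Q$ is the integral of $\oint_{O_j}\varpi_Q$ along that segment. This proves the formula and the analyticity.

If $G_j$ is degenerate, both sides of the formula are analytic in $P$ by (1). They agree on the open set $\{r_j^2>0\}$, which contains $(1+\epsilon)P_0$. Hence they agree near $P_0$.

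(3) Suppose that $P$ is admissible with no degenerate gap. Up to sign, it comes from a representation with nontrivial peripheral classes. Lemma 3.5, Proposition 3.7 and (2) then show that the periods sum to zero. Such $P$ form an open set containing $(1+\epsilon)P_0$, so the sum vanishes identically near $P_0$.

If all periods of $\varpi_Q$ vanish at $P_0$, then $Q[s]/\sin2s$ has a zero in each of the $m$ gaps. Its degree is $m-2$, so $Q=0$. We conclude by counting dimensions. ∎

### 4.2. Definition of the map

We attach an interval $I_j$ to each gap.

- If $u=0$ or $u=\infty$ is interior to $G_j$, then $I_j=\mathbb R$.
- Otherwise, if one of them is an endpoint of $G_j$, then $I_j=\pm(0,\infty)$.
- If $G_j$ avoids both, then $I_j=\pm[0,\infty)$.

In the last two cases, the sign is that of $u$ on the gap. The point $u=0$ lies in a band, at the end of a non-degenerate gap, or inside a gap according as $\mathcal C_1$ is elliptic, parabolic or hyperbolic. The same holds for $u=\infty$ and $\mathcal C_n$. By Lemma 3.6 and continuity, the $I_j$ are constant on $X$. By Proposition 3.7, $a=(a_1,\dots,a_m)$ takes values in the convex set
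$$\Pi=\Big\{a\in I_1\times\dots\times I_m:\ \textstyle\sum a_j=\lambda\Big\}.$$

If $I_j$ is open, let $Y_j=I_j\times\mathbb R/2\pi\mathbb Z$, with coordinates $(a_j,\theta_j)$. Otherwise, let $Y_j=\mathbb C$, with coordinate $z_j=\sqrt{|a_j|}\,e^{i\theta_j}$. In both cases $Y_j$ carries the symplectic form $\frac12da_j\wedge d\theta_j$. Define
$$Z=\Big\{\textstyle\sum a_j=\lambda\Big\}\Big/\,\mathrm U(1),$$
the reduction of $\prod Y_j$ by simultaneous translation of the $\theta_j$. In the elliptic case, $Z=Z_{k,\lambda}$. Let $Z^*$ be $Z$ with the point $z=0$ removed, if this point is present. It is a symplectic manifold of dimension $2m-2$.

By Lemma 4.2, for $2\le l\le m$ there is a unique $Q_l\in\mathcal Q$ such that $\varpi_l=\varpi_{Q_l}$ has periods $\oint_{O_j}\varpi_l=2\pi(\delta_{jl}-\delta_{j1})$. It depends analytically on $P$.

Let $\varphi_j$ be the parameter of $p_j=(s_j,y_j)$ in (3.2), chosen arbitrarily if $r_j=0$. The number
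$$\zeta_j=r_je^{i\varphi_j}=(\bar s_j-s_j)+i\,y_j/w_j(s_j)$$
is an analytic function of the representation, because $s_j$ is a simple zero of $C$. Lemma 4.1 gives
$$\sigma_l=\sum_{j=1}^m\int_0^{\varphi_j}\varpi_l=\varphi_l-\varphi_1+F_l(P,\zeta_1,\dots,\zeta_m), \tag{4.2}$$
where $F_l$ is real-valued and analytic. Put $F_1=0$, and define
$$\mathfrak C(\phi)=\big[(a_j,\ \theta_j=\varphi_j+F_j)_{j=1,\dots,m}\big]\in Z .$$
This does not depend on the arbitrary choices. Since $\theta_l-\theta_1=\sigma_l$, it is the map of Theorem B in the elliptic case.

**Theorem 4.3.** *The map $\mathfrak C$ is invariant under conjugation and induces a homeomorphism $X\to Z$. It restricts to a real analytic symplectomorphism $X^*\to Z^*$.*

Theorems A and B are the elliptic case. The positive part of Theorem D also follows. Indeed, if $I_j=\mathbb R$, then $Z\cong\prod_{l\ne j}Y_l$. With two hyperbolic classes, a factor $T^*S^1$ remains exactly when $0$ and $\infty$ lie in different gaps.

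### 4.3. Two Wolpert-type formulae

Let $H^\circ\subset H^*$ be the open set where $y_j\ne0$ and $u_j=\tan s_j\notin\{0,\infty\}$ for all $j$. We will see in Section 5.4 that it is dense, so the next proposition implies Theorem C. Write $\kappa_j=\kappa(p_j)=\ell_j/2$.

**Proposition 4.4.** *On $H^\circ$, the map $P$ is a submersion to $\mathcal A$, and*
$$\omega_{\mathcal G}=\sum_{j=1}^md\kappa_j\wedge\frac{du_j}{u_j}=\frac12\sum_{l=2}^mda_l\wedge d\sigma_l .$$

*Proof.* We work in the coordinate $u$, so that $y_j=A(u_j)$. Call the middle form $\Omega$. Since the variation of $\kappa$ at fixed $u$ is $\delta P/y$,
$$\Omega(\delta,\delta')=\sum_j\frac{(\delta P)(u_j)\,\delta'u_j-(\delta'P)(u_j)\,\delta u_j}{u_jy_j}. \tag{4.3}$$

*Step 1: a family of variations.* Put $L_1(u)=g_1$. Fix $v\in\mathbb R$ and a real $2\times2$ matrix $E$. With all factors evaluated at $v$, let
$$R_j=L_{j+1}\cdots L_{n-1}\,E\,L_1\cdots L_{j-1},\qquad N_j=L_{j+1}\cdots L_{n-1}\,E\,L_1\cdots L_j .$$
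Thus $N_{j-1}=L_jR_j$ and $N_j=R_jL_j$. In particular, $N_0=M(v)E$ and $N_{n-1}=EM(v)$. Define $\delta=\delta_{v,E}$ by
$$\delta g_j=N_{j-1}g_j-g_jN_j\qquad(1\le j\le n-1),$$
and let $g_n=\pm h_{n-1}^{-1}$ vary accordingly. Then $\delta g_j=[X_j,g_j]$, with $X_1=0$ and $X_j=t_jR_j$ for $2\le j\le n-1$.

For $j\ge2$, the expression $N_{j-1}L_j(u)-L_j(u)N_j$ is affine in $u$, has slope $\delta g_j$ and vanishes at $u=v$. It therefore equals $\frac{u-v}{u}\,\delta L_j(u)$. For $j=1$, both sides are zero. Telescoping gives
$$\delta M(u)=\frac u{u-v}\big(M(v)EM(u)-M(u)EM(v)\big). \tag{4.4}$$

Similarly $\delta h_j=N_0h_j-h_jN_j$ for $j\le n-1$, so
$$h_{j-1}^{-1}\delta h_{j-1}=h_{j-1}^{-1}N_0h_{j-1}-N_{j-1}.$$
Insert this in (2.1), with $\delta'$ tangent to $H^*$. The terms coming from $h_{j-1}^{-1}N_0h_{j-1}$ add up to $\operatorname{tr}(N_0\,\delta'h_n\,h_n^{-1})=0$. For $j\le n-1$, we have
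$$\operatorname{tr}\big((X_j-N_{j-1})\,\delta'g_j\,g_j^{-1}\big)=-\operatorname{tr}\big(R_j\,\delta'L_j(v)\big).$$
Hence
$$\omega_{\mathcal G}(\delta,\delta')=-\operatorname{tr}\big(E\,\delta'M(v)\big)+\operatorname{tr}\big((X_n-N_{n-1})\,\delta'g_n\,g_n^{-1}\big). \tag{4.5}$$

The variation $\delta$ is tangent to $H^*$ exactly when it preserves $\operatorname{tr}h_{n-1}$, that is, when $\delta P\in\mathcal Q$. Formula (4.5) holds in that case. It extends linearly to every combination of the $\delta_{v,E}$ that satisfies this condition, with $X_n$ chosen for the combination.

*Step 2: moving the points $p_j$.* Take $E=1$ and $v=u_j$. We will use the identity
$$[M(v),M(u)]_{21}=2\big(C(v)A(u)-A(v)C(u)\big). \tag{4.6}$$
By (4.4) and (4.6), $\delta P=0$ and $\delta C(u)=-2y_j\,uC(u)/(u-u_j)$. Therefore $\delta u_j=2u_jy_j$, and $\delta u_l=0$ for $l\neq j$.

Since $\delta h_{n-1}=[M(v),h_{n-1}]$, we may take $X_n=N_{n-1}$. Formulae (4.5) and (4.3) then give
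$$\omega_{\mathcal G}(\delta,\delta')=-2(\delta'P)(u_j)=\Omega(\delta,\delta')$$
for every $\delta'$. Let $V$ be the span of these $m$ vectors.

*Step 3: moving $P$.* Take $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $v=u_j$. Now (4.4) and (4.6) give
$$\delta C=0,\qquad\delta P(u)=y_j\,\frac{uC(u)}{u-u_j}.$$
These $m$ polynomials form a basis of the polynomials of degree at most $m$ that vanish at $0$. Let $W$ be the space of combinations of these variations with $\delta P\in\mathcal Q$. It is tangent to $H^*$, and $\delta\mapsto\delta P$ maps it isomorphically onto $\mathcal Q$. In particular, $P$ is a submersion.

The form $\Omega$ vanishes on $W\times W$, because the $u_j$ do not move. To see that $\omega_{\mathcal G}$ does too, let $\delta,\delta'\in W$. The variation $\delta'$ preserves the trace, the determinant and the lower left entry of $h_{n-1}=M(\infty)$. This entry is $C(\infty)\neq0$. It follows that $\delta'h_{n-1}=x[E,h_{n-1}]$ for some $x\in\mathbb R$.

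Subtract from $\delta'$ the infinitesimal conjugation by $xE$. This changes neither $\omega_{\mathcal G}(\delta,\delta')$ nor the equation $\delta'C=0$, and it makes $\delta'g_n=0$. Since $\operatorname{tr}(E\,\delta'M)=\delta'C$, formula (4.5) gives $\omega_{\mathcal G}(\delta,\delta')=0$.

The map $\delta\mapsto(\delta P,\delta u_1,\dots,\delta u_m)$ sends $V\oplus W$ isomorphically onto $\mathcal Q\oplus\mathbb R^m$. Its kernel therefore has dimension $2$ and is the tangent space to the $\mathrm{Aff}$-orbit. That space lies in the kernel of both forms. Together with Step 2, this proves $\omega_{\mathcal G}=\Omega$.

*Step 4: a generating function.* Locally, set
$$S(P,u_1,\dots,u_m)=\sum_j\int_{e_j}^{p_j}\kappa\,\frac{du}u ,$$
with principal values where needed. Lemma 4.2 gives $dP=\frac12\sum_{l\ge2}Q_l\,da_l$. Differentiating as in the proof of Lemma 4.2(2), we obtain
$$dS=\sum_j\kappa_j\,\frac{du_j}{u_j}+\frac12\sum_{l\ge2}\sigma_l\,da_l .$$
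Applying $d$ gives the second equality. ∎

## 5. Proof of Theorem 4.3

### 5.1. Properness

**Lemma 5.1.** *The map $a\colon X\to\Pi$ is proper.*

*Proof.* Let $a([\phi_\nu])$ converge in $\Pi$. We pass to subsequences freely.

We first show that $P_\nu$ is bounded. If not, $\|P_\nu\|\to\infty$ and $P_\nu/\|P_\nu\|$ converges to a nonzero $Q\in\mathcal Q$. The zeros of $Q$ are limits of zeros of $P_\nu$, so they are real. They include $0$ and $\infty$, so they cut $\mathbb{RP}^1$ into at least two open arcs. On these arcs, $\ell_\nu\to\infty$ locally uniformly. The zeros of $P_\nu$ lie in the bands. Hence each arc is the limit of a gap $G_j$, and different arcs give different indices $j$.

If one of these gaps has $I_j\ne\mathbb R$, then $du/u$ has constant sign on it and $|a_j|\to\infty$. This is a contradiction.

Otherwise, one of these gaps contains $0$ in its interior, and another contains $\infty$. The former is $[-\epsilon_\nu,T_\nu]$ or $[-T_\nu,\epsilon_\nu]$ in the coordinate $u$, where $\epsilon_\nu\to0$ and $T_\nu$ stays away from $0$. Write $P_\nu(u)=P_\nu(0)\prod(1-u/x_i)$, where $P_\nu(0)$ does not depend on $\nu$. All the zeros $x_i$ lie outside the gap, so $|x_i|\ge\epsilon_\nu$. Thus
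$$|P_\nu(u)/P_\nu(0)-1|\le2^m|u|/\epsilon_\nu\qquad\text{for }|u|\le\epsilon_\nu .$$
Since $|\Delta(0)|>1$ is fixed, it follows that $|\ell_\nu(u)-\ell_\nu(0)|\le K|u|/\epsilon_\nu$ there, with $K$ independent of $\nu$. The principal value over $[-\epsilon_\nu,\epsilon_\nu]$ is therefore bounded, while the integral over the rest of the gap diverges. This is again a contradiction.

So $P_\nu$ converges to an admissible polynomial, and the points $p_j$ converge as well. By Proposition 3.3 and Lemma 3.1, the $\phi_\nu$ converge after conjugation.

The limit lies in $X$ unless a parabolic peripheral element tends to the identity. In that case, by Lemma 3.4, a gap with an endpoint at $0$ or $\infty$ shrinks to that point. Its interval is $I_j=\pm(0,\infty)$. On this gap, $\ell_\nu\le K\sqrt{|u|}$, respectively $\ell_\nu\le K/\sqrt{|u|}$, because $P_\nu$ is bounded. Hence $a_j\to0\notin I_j$, which is excluded. ∎

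### 5.2. The action map

**Proposition 5.2.** *The map $a\colon\mathcal B\to\Pi$ is a homeomorphism.*

*Proof.* Let $P_0\in\mathcal B$. By Lemma 4.2, $a$ extends to a diffeomorphism from a neighbourhood of $P_0$ in $\mathcal A$ onto an open subset of the hyperplane $\sum a_j=\lambda$. By Lemma 3.5, a nearby $P$ lies in $\mathcal B$ exactly when $r_j^2\ge0$ for all $j$. By Lemma 4.2(1), this means that $a(P)\in\Pi$. So $a\colon\mathcal B\to\Pi$ is a local homeomorphism. It is proper by Lemma 5.1, hence a finite covering of a convex set.

Outside the elliptic case, $\mathcal B$ is connected and nonempty, and we are done.

In the elliptic case, we fix $k\in\{1,\dots,n-1\}$ and let $\alpha$ vary in $(0,2\pi)^n$. Let $\mathcal B_k$ be the set of pairs $(\alpha,P)$ with $P$ arising from $\mathrm{Rep}_{\alpha,k}$. Let $\Pi_k$ be the convex set of pairs $(\alpha,a)$ with $\varepsilon_ja_j\ge0$ for all $j$ and $\sum a_j=\lambda(\alpha)$. We claim that $\mathcal B_k\to\Pi_k$ is a finite covering.

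Near a point of $\mathcal B_k$, take $\alpha_2,\dots,\alpha_{n-1}$ and the $m+1$ coefficients of $P$ as free variables. They determine $\alpha_1$ and $\alpha_n$ through
$$\Delta(0)=\cos(\alpha_1/2),\qquad\Delta(\pi/2)=(-1)^k\cos(\alpha_n/2).$$
The nearby points of $\mathcal B_k$ are those for which $P$ is admissible. The formula in Lemma 4.2(1) is analytic in all these variables. The identity $\sum a_j=\lambda(\alpha)$ holds on an open subset, hence throughout. By Lemma 4.2(3), the map to $(\alpha,a)$ has injective differential. Its source and its target hyperplane both have dimension $2m+1$. As before, $\mathcal B_k\to\Pi_k$ is a local homeomorphism.

It is also proper. Indeed, the proof of Lemma 5.1 applies unchanged when $\alpha$ varies in a compact set. This proves the claim.

To count the sheets, choose $\alpha$ with $\lambda(\alpha)=0$. By Lemma 3.4, the fibre over $(\alpha,0)$ comes from representations by rotations of angles $\alpha_j$ about a common point. These exist, have Euler class $k$, and are all conjugate. So the covering has one sheet. ∎

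### 5.3. Analyticity

If $I_j$ is open, then $\zeta_j\ne0$, and both $a_j$ and $\theta_j=\arg\zeta_j+F_j$ are analytic functions of the representation. Otherwise, Lemma 4.2(1) gives
$$z_j=\sqrt{|\eta_j(P)|}\;\zeta_j\,e^{iF_j},$$
which is analytic as well, including where the gap degenerates. Thus $\mathfrak C$ is continuous, and it is analytic on $H^*$. By Lemma 3.4, $\mathfrak C(\phi)\in Z^*$ exactly when $\phi\in H^*$.

### 5.4. Symplectic property

We first check that $H^\circ$ is dense in $H^*$. If $\phi\in H^*$, some gap is non-degenerate, so some $a_j$ is interior to $I_j$. Hence $a(\phi)$ is a limit of points of $\Pi$ all of whose coordinates are interior. By Proposition 5.2, $P$ is a limit of elements of $\mathcal B$ with no degenerate gap. On their ovals, choose points converging to the $p_j$ and avoiding $y=0$, $u=0$ and $u=\infty$. The section of Proposition 3.3, followed by a fixed conjugation in $\mathrm{Aff}$, gives elements of $H^\circ$ converging to $\phi$.

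On $H^\circ$, the reduced form of $Z^*$ pulls back to
$$\frac12\sum_{j=1}^m da_j\wedge d\theta_j=\frac12\sum_{l=2}^mda_l\wedge d\sigma_l=\omega_{\mathcal G},$$
by Propositions 3.7 and 4.4. By density, it pulls back to $\omega_{\mathcal G}$ on all of $H^*$.

An infinitesimal conjugation preserves the $a_l$ and lies in the kernel of $\omega_{\mathcal G}$. The differentials $da_2,\dots,da_m$ are independent on $H^\circ$, so it also preserves the $\sigma_l$ there. By density and the connectedness of $G$, the map $\mathfrak C$ is invariant under conjugation. The induced map $X^*\to Z^*$ is symplectic between manifolds of equal dimension, so it is a local diffeomorphism.

### 5.5. Homeomorphism property

By Lemma 5.1, $\mathfrak C\colon X\to Z$ is proper. Therefore $X^*\to Z^*$ is a finite covering.

Take a point of $\Pi$ all of whose coordinates are interior to the $I_j$. Its fibre in $Z^*$ is a torus $\mathbb T$ of dimension $m-1$. By Proposition 5.2, $\mathfrak C^{-1}(\mathbb T)$ is the fibre of $X\to\mathcal B$ over a single polynomial. It is connected by Lemma 3.5.

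The section of Proposition 3.3 maps $O_1\times\dots\times O_m$ continuously into $\mathfrak C^{-1}(\mathbb T)$. By (4.2), its composition with $\mathfrak C$ is homotopic to
$$(\varphi_1,\dots,\varphi_m)\mapsto(\varphi_2-\varphi_1,\dots,\varphi_m-\varphi_1),$$
which is surjective on fundamental groups. So the connected covering $\mathfrak C^{-1}(\mathbb T)\to\mathbb T$ has one sheet. Such tori are dense in $Z^*$, and hence $X^*\to Z^*$ is bijective.

The sets $X\smallsetminus X^*$ and $Z\smallsetminus Z^*$ are single points in the elliptic case with $\lambda=0$, and are empty otherwise. Thus $\mathfrak C\colon X\to Z$ is a proper continuous bijection, hence a homeomorphism. This completes the proof of Theorem 4.3. ∎

## Appendix

### A. Comparison with chains of triangles

Let $k=n-1$ and $\lambda>0$. Cut $\Sigma_n$ into $m$ pairs of pants, the $j$th having boundary monodromies $h_j$, $g_{j+1}$ and $h_{j+1}^{-1}$. We use the following facts from [Mar21, §§3–4]. These three elements are elliptic, and their fixed points span a triangle $T_j$, possibly reduced to a point. The restriction to this pair of pants has relative Euler class $2$ and volume $-2\operatorname{Area}(T_j)$. The doubled areas and Maret's angles satisfy the first formula of Theorem C.

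**Proposition A.1.** *As all the ratios $\tau_i=t_i/t_{i+1}$ tend to $0$, the map $\mathfrak C$ converges in the $C^\infty$ topology, and $a_j\to2\operatorname{Area}(T_j)$. Where no triangle is degenerate, the limits of the $\sigma_l$ differ from Maret's angles by functions of the areas.*

*Proof.* Fix $j$. Put $u=t_{j+1}x$ and divide each factor $L_i$ by $t_{\max(i,j+1)}$. Then $M$ becomes a polynomial in $x$ and $\tau$, equal at $\tau=0$ to
$$x^{j-1}h_j(1+xg_{j+1}).$$
Up to a scalar, this is the loop of the $j$th pair of pants. By Lemma 3.6 and Proposition 3.7 for $n=3$, its only gap lies in $\{x>0\}$ and has action $2\operatorname{Area}(T_j)$. The simple zero of $C$ in this gap persists for small $\tau$, so $M$ has a gap nearby. Comparing the scales for different $j$ shows that this gap is $G_j$.

Use $x$ in place of $s$ as a coordinate near $G_j$. Lemmas 4.1 and 4.2(1) then hold with $\tau$ as a further analytic parameter, including at $\tau=0$.

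The polynomials $u^i\,t_{i+2}\cdots t_{n-1}$, for $1\le i\le m-1$, form a basis of $\mathcal Q$. After the same rescaling, the $i$th is polynomial in $\tau$. At $\tau=0$ it equals $x^i$ if $j\in\{i,i+1\}$, and $0$ otherwise. So the period matrix over $O_2,\dots,O_m$ is triangular and invertible at $\tau=0$.

Consequently $\mathfrak C$ extends analytically to $\tau=0$, and the limit satisfies the first formula of Theorem C. The Hamiltonian flows of the areas therefore act by the same translations on the limit angles and on Maret's angles. The differences are constant on the fibres of the area map, since these fibres are connected. ∎

### B. Three non-elliptic classes

**Proposition B.1.** *Let $n=4$. Prescribe three hyperbolic classes of trace $3$ and the class of rotations by $\pi$. Then the relative character variety has a component of negative Euler characteristic. In particular, no complement of a finite subset of this component is diffeomorphic to the product of an interval and a circle.*

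*Proof.* Choose the lifts $g_j$ as in Section 2, and consider the union of components on which $g_1g_2g_3g_4=1$. The traces $x,y,z$ of $g_1g_2$, $g_2g_3$, $g_1g_3$ identify it with the real Fricke cubic [BG99]
$$x^2+y^2+z^2+xyz=9(x+y+z)-23 .$$
Indeed, every point of this cubic is an irreducible character, since exactly one boundary class has non-real eigenvalues. A real irreducible character with a hyperbolic element comes from $\mathrm{SL}(2,\mathbb R)$, uniquely up to $\mathrm{GL}(2,\mathbb R)$-conjugation. Requiring $g_4$ to be of the form $J_q$, and not $-J_q$, selects one $G$-conjugacy class.

With $\xi=y+z$ and $\rho=y-z$, the equation reads
$$\tfrac{2+x}4\,\xi^2+\tfrac{2-x}4\,\rho^2-9\xi+x^2-9x+23=0 .$$
For $x\ne-2$, this is equivalent to
$$\big((2+x)\xi-18\big)^2+(4-x^2)\rho^2=4(7-x)(x^2+5).$$
The table lists the fibres of $x$ and the contribution of each range of $x$ to the compactly supported Euler characteristic.

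| $x$ | $(-\infty,-2)$ | $-2$ | $(-2,2)$ | $2$ | $(2,7)$ | $7$ | $(7,\infty)$ |
|---|---|---|---|---|---|---|---|
| fibre | hyperbola | parabola | ellipse | parallel lines | hyperbola | crossing lines | hyperbola |
| contribution | $2$ | $-1$ | $0$ | $-2$ | $2$ | $-3$ | $2$ |

The total is $0$, and for a surface it equals the usual Euler characteristic. The subset $\{x<-2,\ (2+x)\xi>18\}$ is open and closed in the cubic. It is a graph over the half-plane $\{x<-2\}$ of the $(x,\rho)$-plane, hence a disc. The remaining components have total Euler characteristic $-1$, so one of them has negative Euler characteristic. Removing finitely many points lowers it further, whereas a cylinder has Euler characteristic $0$. ∎
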